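\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Int}{\mathbf{Int}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hrm}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rips}{\mathcal{R}_\delta}
\newcommand{\lev}{\mathcal{R}^{\mathrm{lev}}}
\newcommand{\ddyn}{d_{\mathtt{dyn}}}
\newcommand{\dint}{d_{\mathrm{I}}}
\newcommand{\dfull}{\mathbf{d}_{\mathrm{I}}}
\newcommand{\rank}{\operatorname{rank}}

\title{Stability of Spatiotemporal Persistent Homology\\ by Duplicating Points}
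\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set whose distances vary in time is called a dynamic metric space (DMS). Kim and M\'emoli attached three-parameter persistence modules to every DMS and proved that they are stable under perturbation of the DMS. In degree $0$ they obtained interleavings that consist of surjections.

In this paper we give a short proof of both statements from the definition of simplicial homology. We place two given DMSs on their disjoint union by regarding each point of one as a duplicate of a point of the other. Their filtrations are then interleaved by inclusions, and a one-line identity between chains shows that duplicates do not affect homology. The argument simplifies M\'emoli's pullback method. It uses no contiguous maps, no homotopy theory, and no simplicial maps other than inclusions.
\end{abstract}

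\tableofcontents

\section{Introduction}

\paragraph{Stability for time-varying metric data.}
The persistent homology of the Rips filtration of a finite metric space is stable with respect to the Gromov--Hausdorff distance \cite{CCGMO,CdSO}. Motivated by data such as moving groups of animals, Kim and M\'emoli \cite{KM} extended this result to \emph{dynamic metric spaces} (DMSs). Their filtration is indexed by a time interval and a spatial scale. Their main theorem \cite[Theorem 4.1]{KM} bounds the interleaving distance between the resulting modules by twice a distance $\ddyn$ between the DMSs. It also says that in degree $0$ the interleavings can be taken to be \emph{full}, that is, surjective. Their computable lower bounds for $\ddyn$ rest on these two assertions.

\paragraph{Two existing methods.}
The difficulty is that the two filtrations have different vertex sets $X$ and $Y$. The shortest arguments known to us deal with this in one of two ways.
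\begin{itemize}
\item[(a)] \emph{Contiguity.} One chooses maps $X\to Y$ and $Y\to X$, shows that they are simplicial after a shift, and shows that their composites are contiguous to inclusions. One then invokes the theorem that contiguous maps agree on homology. This is the route of \cite[Section 6.2]{KM}, which adapts \cite{CdSO}; a concise one-parameter version is in \cite{MO}. Fullness is established separately in \cite[Section 6.4]{KM}.
\item[(b)] \emph{Pullback.} M\'emoli \cite{M} pulls both filtrations back to a set that surjects onto $X$ and $Y$. He then invokes Quillen's Theorem A \cite{Q} to see that the projections are homotopy equivalences. Blumberg and Lesnick \cite{BL} follow this proof. Kim, M\'emoli and Stefanou \cite{KMS} extend the underlying distance, and the stability result, to filtrations indexed by posets.
\end{itemize}
Each method passes its homological step to a general theorem about simplicial maps.

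\paragraph{Contributions.}
We prove the whole of \cite[Theorem 4.1]{KM} with no such theorem. We take from (b) the idea of a common vertex set, and we choose that set to be $X\sqcup Y$. The original complexes then sit \emph{inside} the new ones, and are recovered by deleting duplicate points one at a time. A single deletion is handled by the identity
\[
c-\partial(x*e)=(c-e)+x*\partial e,
\]
in which $e$ is the part of the chain $c$ that contains the deleted point, and $x*e$ is its cone from the surviving duplicate $x$. Since all maps are inclusions, every diagram commutes automatically. Since these inclusions are eventually taken between complexes with the same vertices, fullness in degree $0$ is automatic too. The complete proof consists of Sections \ref{sec:duplicate} and \ref{sec:proof}.

\paragraph{Other related work.}
What we offer is the shorter route; its ingredients have precedents. Replacing a correspondence by the graphs of two maps is familiar from Kalton and Ostrovskii \cite{KO}. The statement of our only lemma is well known, since deleting a duplicate is a strong collapse in the sense of Barmak and Minian \cite{BM}. Our proof of it is a relative form of the textbook computation that cones are acyclic \cite[\S 8]{Mu}. M\'emoli and Okutan \cite{MO} study vertex deletion in filtrations by means of contiguity, and M\'emoli and Zhou \cite{MZ} study the effect of repeated points on Rips chain complexes. Scoccola \cite{S} treats distances between DMSs, and stability with respect to them, within a general categorical theory. A stable variant of the spatiotemporal construction, based on curvature sets, appears in \cite{BGMRX}.

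\paragraph{Organization.}
Sections \ref{sec:dms} and \ref{sec:interleaving} fix the definitions. Section \ref{sec:stability} states the theorem and its consequences, and Section \ref{sec:details} proves them. Section \ref{sec:discussion} compares the proof with methods (a) and (b).

\section{Dynamic metric spaces and their filtrations}\label{sec:dms}

Homology is simplicial, with coefficients in a field $\F$. We write $\R_+=[0,\infty)$, and $\Int$ for the set of nonempty compact intervals of $\R$. For $I=[u,u']$ and $\eps\geq0$, put $I^\eps=[u-\eps,u'+\eps]$. The definitions in this section and the next follow \cite{KM}.

\subsection{DMSs and the distance between them}

\begin{definition}[DMS]
A \emph{dynamic metric space} $\gamma_X=(X,d_X(\cdot))$ consists of a nonempty finite set $X$ and pseudometrics $d_X(t)$ on $X$ that depend continuously on $t\in\R$.\footnote{In \cite{KM} at least one $d_X(t)$ is required to be a metric. We do not need this assumption.} For $I\in\Int$, set
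\[
\bigvee_I d_X(x,x'):=\min_{t\in I}d_X(t)(x,x').
\]
\end{definition}

\begin{definition}[Tripods and $\ddyn$]
A \emph{tripod} between $X$ and $Y$ is a pair of surjections $\varphi_X:Z\to X$ and $\varphi_Y:Z\to Y$. We call the pairs $(\varphi_X(z),\varphi_Y(z))$, $z\in Z$, its \emph{matched pairs}. For $\eps\geq 0$, it is an \emph{$\eps$-tripod} between $\gamma_X$ and $\gamma_Y$ if, for all matched pairs $(x,y)$, $(x',y')$ and all $t\in\R$,
\begin{equation}\label{eq:tripod}
\begin{aligned}
\bigvee_{[t-\eps,t+\eps]}d_Y(y,y')&\leq d_X(t)(x,x')+2\eps,\\
\bigvee_{[t-\eps,t+\eps]}d_X(x,x')&\leq d_Y(t)(y,y')+2\eps.
\end{aligned}
\end{equation}
The distance $\ddyn(\gamma_X,\gamma_Y)$ is the infimum of those $\eps$ for which an $\eps$-tripod exists, with $\inf\emptyset=\infty$.
\end{definition}

\subsection{The spatiotemporal Rips filtration}

A \emph{semi-metric} on a finite set $W$ is a symmetric function $d:W\times W\to\R_+$ that vanishes on the diagonal. For $\delta\in\R_+$, the \emph{Rips complex} $\rips(W,d)$ consists of the nonempty sets $\sigma\subset W$ with $d\leq\delta$ on $\sigma\times\sigma$. Its vertex set is all of $W$.

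\begin{definition}[Spatiotemporal Rips filtration]
Order $\Pb:=\Int\times\R_+$ by declaring $(I,\delta)\leq(I',\delta')$ when $I\subset I'$ and $\delta\leq\delta'$. The \emph{spatiotemporal Rips filtration} of $\gamma_X$ is the increasing family of complexes
\[
\lev(\gamma_X)_{(I,\delta)}:=\rips\Big(X,\bigvee_I d_X\Big),\qquad (I,\delta)\in\Pb.
\]
\end{definition}

\section{Interleavings and full interleavings}\label{sec:interleaving}

A \emph{module} $M$ is a functor from $\Pb$ to $\F$-vector spaces. We write $M(p\leq q):M_p\to M_q$ for its structure maps. For instance, $\Hrm_k(\lev(\gamma_X))$ is a module for each $k\geq0$. For $p=(I,\delta)\in\Pb$ and $\eta\geq0$, put $p+\eta:=(I^\eta,\delta+\eta)$.

\begin{definition}[Interleaving distances]
An \emph{$\eta$-interleaving} between modules $M$ and $N$ consists of linear maps $f_p:M_p\to N_{p+\eta}$ and $g_p:N_p\to M_{p+\eta}$, natural in $p\in\Pb$, such that
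\[
g_{p+\eta}\circ f_p=M(p\leq p+2\eta),\qquad f_{p+\eta}\circ g_p=N(p\leq p+2\eta).
\]
It is \emph{full} if all $f_p$ and $g_p$ are surjective. We write $\dint(M,N)$ for the infimum of those $\eta$ for which an $\eta$-interleaving exists, and $\dfull(M,N)$ for the corresponding infimum over full interleavings.
\end{definition}

The existence of a (full) $\eta$-interleaving depends only on the isomorphism classes of $M$ and $N$.

\section{The stability theorem and its consequences}\label{sec:stability}

\begin{theorem}[Stability of spatiotemporal persistent homology {\cite[Theorem 4.1]{KM}}]\label{thm:main}
Let $\gamma_X$ and $\gamma_Y$ be DMSs and let $k\geq0$. If there is an $\eps$-tripod between them, then $\Hrm_k(\lev(\gamma_X))$ and $\Hrm_k(\lev(\gamma_Y))$ admit a $2\eps$-interleaving, which is full when $k=0$. Consequently,
\[
\dint\big(\Hrm_k(\lev(\gamma_X)),\Hrm_k(\lev(\gamma_Y))\big)\leq 2\cdot\ddyn(\gamma_X,\gamma_Y),
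\]
and for $k=0$ the same bound holds with $\dfull$ in place of $\dint$.
\end{theorem}

The proof is in Section \ref{sec:proof}. The theorem yields the inequalities behind the stability of the rank invariant and of the Betti-$0$ function \cite[Theorems 4.4 and 4.5]{KM}.

\begin{corollary}[Ranks and Betti-$0$ functions]\label{cor:ranks}
Suppose that there is an $\eps$-tripod between $\gamma_X$ and $\gamma_Y$. Let $M$ and $N$ be the two modules of Theorem \ref{thm:main}, in either order, and let $\eta=2\eps$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\rank N(p\leq q+2\eta)\leq\rank M(p+\eta\leq q+\eta)$ for all $p\leq q$ in $\Pb$;
\item if $k=0$, then $\dim N_{p+\eta}\leq\dim M_p$ for all $p\in\Pb$.
\end{enumerate}
\end{corollary}

\begin{remark}[The static case]
If $d_X$ and $d_Y$ do not depend on time, then \eqref{eq:tripod} reads $|d_X(x,x')-d_Y(y,y')|\leq2\eps$, so $\ddyn$ is the Gromov--Hausdorff distance. The argument below therefore also proves the interleaving form of Rips stability for finite metric spaces \cite{CCGMO,CdSO}.
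\end{remark}

\section{Details about the stability theorem}\label{sec:details}

\subsection{Deleting a duplicate point}\label{sec:duplicate}

We use oriented chains, so a symbol $[w_0,\ldots,w_j]$ is alternating and is zero if a vertex repeats. For a vertex $x$, define $x*[w_0,\ldots,w_j]:=[x,w_0,\ldots,w_j]$ and extend linearly. Separating the first term in the definition of $\partial$ gives
\begin{equation}\label{eq:cone}
\partial(x*e)=e-x*\partial e
\end{equation}
for every chain $e$. In degree $0$ we read this with $\partial[w]=[\,]$, the empty symbol, and $x*[\,]=[x]$. A chain \emph{avoids} a vertex $y$ if none of its nonzero terms contains $y$.

\begin{lemma}[Duplicates do not affect homology]\label{lem:duplicate}
Let $d$ be a semi-metric on a finite set $W$, and let $x\neq y$ be \emph{duplicates}, meaning that $d(x,w)=d(y,w)$ for all $w\in W$. Then, for every $\delta\in\R_+$, the inclusion of $K:=\rips(W\setminus\{y\},d)$ in $L:=\rips(W,d)$ induces isomorphisms on homology.
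\end{lemma}

\begin{proof}
Let $c$ be a chain of $L$ such that $\partial c$ avoids $y$, and let $e$ be the sum of the terms of $c$ that contain $y$. Then $c-e$ avoids $y$, and hence so does $\partial e=\partial c-\partial(c-e)$. Because $x$ duplicates $y$, adding $x$ to a simplex of $L$ that contains $y$ gives a simplex of $L$. Thus $x*e$ is a chain of $L$. By \eqref{eq:cone},
\begin{equation}\label{eq:key}
c':=c-\partial(x*e)=(c-e)+x*\partial e.
\end{equation}
The first expression is a chain of $L$ and the second avoids $y$, so $c'$ is a chain of $K$.

If $c$ is a cycle of $L$ (in degree $0$, any chain), then $c'$ is a cycle of $K$ homologous to it. This proves surjectivity. If a cycle $b$ of $K$ equals $\partial c$ in $L$, then $b=\partial c'$ in $K$. This proves injectivity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
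Fix an $\eps$-tripod and let $W:=X\sqcup Y$. Since $\varphi_X$ and $\varphi_Y$ are surjective, we can choose for each $w\in W$ a matched pair $(w_X,w_Y)$ that has $w$ as one of its entries. For $p=(I,\delta)\in\Pb$, let $A_p$ and $B_p$ be the Rips complexes on $W$, at scale $\delta$, of the respective semi-metrics
\[
(w,w')\mapsto\bigvee_I d_X(w_X,w'_X)\qquad\text{and}\qquad (w,w')\mapsto\bigvee_I d_Y(w_Y,w'_Y).
\]
Both families increase with $p$.

The first semi-metric extends $\bigvee_I d_X$, and makes each $y\in Y$ a duplicate of $y_X\in X$. Delete the points of $Y$ one at a time. By Lemma \ref{lem:duplicate}, the inclusions $\lev(\gamma_X)_p\subset A_p$ induce an isomorphism of modules $\Hrm_k(\lev(\gamma_X))\cong\Hrm_k(A)$. Likewise $\Hrm_k(\lev(\gamma_Y))\cong\Hrm_k(B)$. It therefore suffices to interleave $\Hrm_k(A)$ and $\Hrm_k(B)$.

If $d_X(t)(w_X,w'_X)\leq\delta$ for some $t\in I$, then \eqref{eq:tripod} gives $d_Y(s)(w_Y,w'_Y)\leq\delta+2\eps$ for some $s\in I^\eps\subset I^{2\eps}$. The same holds with $X$ and $Y$ exchanged. Hence
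\[
A_p\subset B_{p+2\eps}\qquad\text{and}\qquad B_p\subset A_{p+2\eps}\qquad\text{for all }p\in\Pb.
\]
Every diagram of inclusions commutes, so applying $\Hrm_k$ gives a $2\eps$-interleaving. For $k=0$ it is full, because $\Hrm_0$ is spanned by the classes of vertices and all these complexes have vertex set $W$. Taking the infimum over $\eps$ gives the two bounds.
\end{proof}

\subsection{Proof of Corollary \ref{cor:ranks}}

\begin{proof}[Proof of Corollary \ref{cor:ranks}]
Let $(f,g)$ be the $\eta$-interleaving given by Theorem \ref{thm:main}. Item (i) follows from the factorization
\[
N(p\leq q+2\eta)=f_{q+\eta}\circ M(p+\eta\leq q+\eta)\circ g_p.
\]
Item (ii) holds because $f_p:M_p\to N_{p+\eta}$ is surjective when $k=0$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Comparison with the existing methods.}
All three arguments use \eqref{eq:tripod} to carry an edge from one filtration to the other. The table lists what each of them needs in addition.

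\begin{center}
\small
\begin{tabular}{@{}llll@{}}
\toprule
 & (a) Contiguity & (b) Pullback & This paper\\
\midrule
Maps besides inclusions & $X\to Y$, $Y\to X$ & $Z\to X$, $Z\to Y$ & none\\
Property to verify & contiguity & contractible preimages & equal distances\\
Homological input & contiguity theorem & Quillen's Theorem A & identity \eqref{eq:key}\\
Fullness in degree $0$ & separate argument & automatic & automatic\\
\bottomrule
\end{tabular}
\end{center}

The contiguity theorem is usually proved by acyclic carriers, by a prism operator, or by passing to geometric realizations. Theorem A concerns geometric realizations, and must be combined with the homotopy invariance of simplicial homology. One can avoid it in (b) by choosing sections of the projections and applying the contiguity theorem instead. In the proof above, the only fact about homology used beyond its definition and $\partial^2=0$ is \eqref{eq:cone}, which is the boundary formula with its first term set apart.

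\paragraph{The lemma is no stronger than needed.}
Theorem \ref{thm:main} itself implies that $\Hrm_k(K)\cong\Hrm_k(L)$ in the setting of Lemma \ref{lem:duplicate}, so every proof of the theorem establishes at least this much. To see this, put distinct points of $W$ at distance $1$ if they span an edge of $L$ and at distance $2$ otherwise, except that $x$ and $y$ are put at distance $1/4$. This is a metric, since $x$ and $y$ are equidistant from every other point. At all scales in $[1,2)$, the Rips complexes of $W\setminus\{y\}$ and $W$ are $K$ and $L$.

Regard these two metric spaces as constant DMSs. Matching $x$ with $y$, and each point of $W\setminus\{y\}$ with itself, gives a $\frac18$-tripod, and hence a $\frac14$-interleaving. At the scales $1$, $\frac54$ and $\frac32$, this interleaving factors the identity of $\Hrm_k(K)$ through $\Hrm_k(L)$, and conversely. The two spaces therefore have the same dimension.

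\end{document}
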